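\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\genus}{genus}

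\title[Cycle complexity and $abc$]{Cycle complexity of arithmetic manifolds and the $abc$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the congruence covers of an arithmetic hyperbolic $3$-manifold with cubic trace field, we bound the genus of surfaces from below by the Faltings heights of elliptic curves over $\Q$. The bound is unconditional. It shows that the polynomial genus bound of Bergeron, \c{S}eng\"un and Venkatesh for quadratic base-change classes would, for cubic base change, imply the $abc$ conjecture with some exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares the genus of surfaces in an arithmetic hyperbolic $3$-manifold with the height of the elliptic curves that contribute to its cohomology. Informally, we prove that
\begin{quote}
{\em an elliptic curve of large height forces surfaces of large genus.}
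\end{quote}
Bergeron, \c{S}eng\"un and Venkatesh \cite{BSV} suggested such a relation while studying the following conjecture of theirs, which controls the regulators in the torsion growth problem of \cite{BV}.

\begin{conj} \label{conj}
Fix a congruence arithmetic hyperbolic $3$-manifold $M_0$. For some $C$, the second homology of every congruence cover $M \to M_0$ is spanned over $\R$ by immersed surfaces of genus at most $\vol(M)^C$.
\end{conj}

Without arithmeticity the genus can be exponential in the volume \cite{BD}. Two cases are treated in \cite{BSV}. For a quaternion algebra over $\Q$ extended to an imaginary quadratic field, the base-change subspace $H_2^{\bc}(M)$ is spanned by surfaces of polynomial genus \cite[Theorem 6.1]{BSV}. For a Bianchi manifold whose cuspidal cohomology comes from one elliptic curve, the bound is deduced from the Frey--Szpiro conjecture and an equivariant Birch--Swinnerton-Dyer conjecture. Base change thus appears to be the case with no Diophantine content. We show that this is special to degree two.

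Let $F$ be the cubic field of discriminant $-59$, let $B$ be Hamilton's quaternion algebra over $\Q$, and let $M_0$ be a closed congruence manifold attached to $B \otimes F$. Write $h(E)$ for the Faltings height of an elliptic curve $E/\Q$ and $N$ for its conductor.

\begin{thm} \label{Tabc}
Suppose that, for some $C$ and every congruence cover $M \to M_0$, the space $H_2^{\bc}(M)$ is spanned by immersed surfaces of genus at most $\vol(M)^C$. Then:
\begin{itemize}
\item[(i)] $h(E) \ll \log N$ for all $E/\Q$ with multiplicative reduction at $2$;
\item[(ii)] there is a constant $C'$ such that $\max(|a|,|b|,|c|) \leq \mathrm{rad}(abc)^{C'}$ for all coprime nonzero integers with $a+b=c$.
\end{itemize}
\end{thm}

Statement (i) is Frey's height conjecture for these curves, and it contains Szpiro's. For comparison, the known general bound is $h(E) \ll N \log N$ \cite{MP}, up to a recent logarithmic improvement \cite{Pasten}.

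Theorem \ref{Tabc} follows from an unconditional inequality, which is our main result. Let $E/\Q$ have multiplicative reduction at $2$. Its base change to $F$ defines a line in the first cohomology of a compact orbifold $Y_E$ of $\Gamma_0$-type (\S \ref{manifolds}). Let $\omega_E$ be a harmonic $1$-form that generates the integral classes in this line. Let $s_E$ be the number of automorphic representations in $H^1(Y_E)$ that do not come from base change. We call a congruence cover of $M_0$ {\em adapted} to $E$ if it also covers $Y_E$. There is always one whose volume is polynomial in $N$.

\begin{thm} \label{Tmain}
Let $M \to M_0$ be adapted to $E$, of volume $V$. Let $S$ be an immersed closed oriented surface in $M$ with $\int_S *\omega_E \neq 0$.
\begin{itemize}
\item[(i)] If $[S]$ is dual to a multiple of $\omega_E$, then $\genus(S) \gg e^{3h(E)} V^{-1/2} N^{-C}$.
\item[(ii)] If $[S] \in H_2^{\bc}(M)$, then $\genus(S) \gg e^{h(E)} V^{-1/2} N^{-C}$.
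\item[(iii)] In all cases, $\genus(S) \gg e^{h(E)} V^{-1/2} N^{-C(1+s_E)}$.
\end{itemize}
Here $C$ is absolute and the implied constants depend only on $M_0$.
\end{thm}

We do not settle Conjecture \ref{conj}, and we do not deduce $abc$ from it as literally stated. The hypothesis of Theorem \ref{Tabc} is the cubic analogue of \cite[Theorem 6.1]{BSV}, and a subspace might need larger generators than the whole space. By (iii), Conjecture \ref{conj} itself implies $h(E) \ll (1+s_E) \log N$.

\subsection{The role of the degree}
Here is the heuristic behind the proof, with powers of $N$ ignored. Over a field of degree $d$, the Birch--Swinnerton-Dyer conjecture suggests that $\|\omega_E\| \approx e^{d\,h(E)}$. A lattice containing so long a primitive eigenvector can still have a short basis, provided that there are enough congruences between eigenvectors. But congruences among base-change forms come from $\Q$, where they are measured by the modular degree, of size $e^{2h(E)}$. A factor $e^{(d-2)h(E)}$ is left over. It is trivial for $d=2$ and not for $d=3$.

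\subsection{Earlier work}
The link between heights, modular degrees and periods on modular curves goes back to Frey and Goldfeld; see \cite{Goldfeld}. The result closest to ours is the period relation of Tilouine and Urban \cite{TU} for quadratic base change, proved at one good prime at a time. From them we take the idea of bounding a period by the non-vanishing modulo $\ell$ of anticyclotomic twists, which is due to Vatsal \cite{Vatsal} and Cornut. We need three twists simultaneously, and all primes $\ell$ with a polynomial total loss. The field $F$ is chosen so that the three twists are Galois conjugate, which allows a direct proof. Other borrowed tools are credited where they are used.

\section{Relationship to heights and the proof of the theorems} \label{sec:proof}

Throughout, $E$ has multiplicative reduction at $2$ and $f=\sum a_m q^m$ is its newform. The letter $C$ denotes absolute constants, and $N^{O(1)}$ denotes a quantity between $N^{-C}$ and $N^C$.

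\subsection{The modular degree}
An isogeny over $\Q$ changes $h(E)$ by $O(1)$, by the theorem of Mazur and Kenku. So we may assume that $\pr: X_0(N) \to E$ is optimal; let $m_E$ be its degree. A N\'eron differential pulls back to $c_E f\, dq/q$ with $c_E \in \Z$ \cite{Edixhoven}, and the Petersson norm of $f$ is $\gg 1$. Comparing areas gives
\begin{equation} \label{degree}
m_E \gg e^{2h(E)}.
\end{equation}
Let $c_2$ be the valuation at $2$ of the minimal discriminant. By \cite{Silverman} and \cite{MP},
\begin{equation} \label{crude}
c_2 \ll \max(1,h(E)) \ll N \log N.
\end{equation}

Let $R \subset B$ be an Eichler order of level $N/2$ and put $X = B^\times \backslash \widehat{B}^\times / \widehat{R}^\times$. Let $\varphi: X \to \Z$ be the Jacquet--Langlands transfer of $f$, scaled so that its values have greatest common divisor $1$. Put $\langle \varphi, \varphi \rangle = \sum_{y \in X} \varphi(y)^2/w_y$, where $2w_y$ is the number of units of the order attached to $y$. The proof has three ingredients.

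\subsection{First ingredient}
In \S \ref{sec:gross} and \S \ref{sec:geodesics} we prove
\begin{equation} \label{ing1}
\|\omega_E\|^2 \geq N^{-C} \langle \varphi, \varphi \rangle^3,
\end{equation}
where the norm is that of $L^2(Y_E)$.

\subsection{Second ingredient} \label{ing2}
Let $\TT$ be the ring generated by the Hecke operators $T_\p$, $\p \nmid N$, on $H^1(Y_E,\Z)$. In \S \ref{sec:congruences} we find $t \in \TT$ that acts on $H^1_{\bc}(Y_E)$ as $a$ times the orthogonal projection onto the line of $\omega_E$, where $a$ is an integer with $0<|a| \leq N^C m_E$.

\subsection{Third ingredient}
We have
\begin{equation} \label{ing3}
\langle \varphi, \varphi \rangle \geq m_E/c_2.
\end{equation}
This is contained in work of Takahashi \cite{Takahashi}; we recall the argument. The character group of the toric part of $J_0(N)$ at $2$ is the Hecke module of degree zero divisors on $X$, and the monodromy pairing is induced by $\langle y,y' \rangle = w_y \delta_{yy'}$ \cite[\S 3]{Ribet}. The character group of $E$ has a generator $x$ with $\langle x,x \rangle = c_2$. The maps $\pr^*$ and $\pr_*$ between these groups are adjoint, and $\pr_* \pr^* = m_E$. Since $E$ is optimal, $\pr_*$ is onto \cite{CS}.

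The function $y \mapsto \langle \pr^* x, y \rangle$ on $X$ is an integral eigenfunction, so it equals $j\varphi$ with $j \in \Z$. Its norm is $\langle \pr^*x, \pr^*x \rangle = m_E c_2$. Its values on divisors of degree zero make up $c_2\Z$, so $j$ divides $c_2$. This proves \eqref{ing3}.

\subsection{Proof of Theorem \ref{Tmain}}
By \eqref{crude}, \eqref{ing1} and \eqref{ing3},
\begin{equation} \label{long}
\|\omega_E\| \geq N^{-C} m_E^{3/2}.
\end{equation}
The class dual to $S$ has harmonic norm $\ll \genus(S)$, by \cite[Proposition 4.1]{BSV}. Let $\Psi \in H^1(Y_E,\Z)$ be its transfer. Transfer is adjoint to pull-back, so
$$\|\Psi\| \ll V^{1/2} \genus(S), \qquad \langle \Psi, \omega_E \rangle = \pm \int_S *\omega_E \neq 0.$$
In case (i), $\Psi$ is a nonzero integer multiple of $\omega_E$, and we conclude by \eqref{long} and \eqref{degree}. In case (ii), $\Psi$ is a base-change class (\S \ref{bc}), so $t\Psi$ is a nonzero integer multiple of $\omega_E$. Hence
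$$N^{-C} m_E^{3/2} \leq \|t\Psi\| \leq N^C m_E \|\Psi\|,$$
and we conclude by \eqref{degree}.

For (iii), choose a representation $\Pi'$ in each Galois orbit of representations in $H^1(Y_E)$ that do not come from base change. By effective multiplicity one (\cite{Brumley}, in the form of \cite[\S 6.11]{BSV}), there is a prime $\p \nmid N$ of norm at most $N^C$ at which $\Pi'$ and $\omega_E$ have different eigenvalues. Let $Q$ be the minimal polynomial of the eigenvalue of $\Pi'$. Then $Q(T_\p)$ kills the whole orbit. The eigenvalue of $\omega_E$ is rational, so $Q(T_\p)$ acts on $\omega_E$ by a nonzero integer, of size at most $N^{C\deg Q}$. The product $t'$ of these operators maps $H^1(Y_E)$ into $H^1_{\bc}(Y_E)$ and acts on $\omega_E$ by a nonzero integer of size at most $N^{Cs_E}$. Now argue as in (ii) with $tt'\Psi$. \qed

\subsection{Proof of Theorem \ref{Tabc}}
Take $M$ adapted to $E$ with $V \ll N^C$. The pull-back of $\omega_E$ is a nonzero base-change class, so one of the spanning surfaces has $\int_S *\omega_E \neq 0$. Theorem \ref{Tmain}(ii) gives $h(E) \ll \log N$.

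Now let $a+b=c$ be a coprime triple. After permuting and changing signs, $a$ is even. The curve $E: y^2+3cxy+ac^2y=x^3$ has
$$c_4 = 9c^3(9c-8a), \qquad \Delta = 27a^3bc^8, \qquad j = \frac{27c(9c-8a)^3}{a^3b}.$$
Here $c_4$ is odd and $\Delta$ is even, so $E$ has multiplicative reduction at $2$. Its conductor divides $3^5\,\mathrm{rad}(abc)^2$. Since $j$ is a fixed nonconstant rational function of $a/c$, and the Weil height of $j$ is $\ll \max(1,h(E))$ \cite{Silverman}, we get
$$\log \max(|a|,|b|,|c|) \ll \max(1,h(E)) \ll \log \mathrm{rad}(abc). \qed$$

\section{Arithmetic manifolds}

\subsection{The field}
The field $F$ is generated by a root of $x^3+2x+1$. It has one complex place and narrow class number one. The field $K=\Q(\sqrt{-59})$ has class number $3$, and its Hilbert class field is the Galois closure $L=FK$ of $F$. Let $\eta$ be a cubic character of $K$ that cuts out $L$.

The prime $3$ splits in $K$ and is inert in $F$. The prime $2$ is inert in $K$, and $2\OO_F=\q\q'$, where $\q$ has norm $2$ and is inert in $L$, while $\q'$ has norm $4$ and splits in $L$. Finally $59\OO_F=\mathfrak{d}\mathfrak{d}'^2$, where $\mathfrak{d}'$ splits in $L$ and $F_{\mathfrak{d}'} \simeq K_{59}$. Thus every rational prime has an unramified prime of $F$ above it.

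The algebra $D=B\otimes F$ is ramified exactly at the real place and at $\q$. Fix an embedding $K \subset B$, and hence $L \subset D$.

\subsection{The manifolds} \label{manifolds}
For a compact open subgroup $\KK$ of $\widehat{D}^\times/\widehat{F}^\times$ put
$$X(\KK)=D^\times \backslash \big(\mathbb{H}^3 \times \widehat{D}^\times/\widehat{F}^\times \KK\big).$$
A congruence manifold is the identity component of some $X(\KK)$ with $\KK$ small; let $\KK_0$ correspond to $M_0$. By Matsushima's formula and the Jacquet--Langlands correspondence, $H^1(X(\KK),\C)$ decomposes according to cuspidal representations of $\PGL_2$ over $F$. These are square-integrable at $\q$ and have a fixed archimedean type, of weight $2$ at the real place.

Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} attach to each cuspidal representation $\sigma$ of $\GL_2$ over $\Q$ an automorphic representation $\BC(\sigma)$ over $F$, whose local parameters are the restrictions of those of $\sigma$. (Compatibility at the bad places follows from that at almost all places as usual, by comparing the functional equations of $L(s,\BC(\sigma)\otimes\xi)$ and $L(s,\sigma\times\mathrm{Ind}\,\xi)$.)

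Let $\pi$ be generated by $f$, and let $\Pi=\BC(\pi)$, of conductor $\mathfrak{n}$. Both are tempered. At $\q$ and $\q'$, the representation $\Pi$ is an unramified twist of the Steinberg representation; in particular it is cuspidal. Inside a fixed maximal order of $D$ take an Eichler order of level $\mathfrak{n}\q^{-1}$. Let $\KK_E$ be the corresponding compact open subgroup and put $Y_E=X(\KK_E)$.

This orbifold is connected, because $F$ has narrow class number one, and its volume is $N^{O(1)}$. If $Y_E=\Gamma\backslash\mathbb{H}^3$, then $H^1(Y_E,\Z)$ means $\mathrm{Hom}(\Gamma,\Z)$. By the theory of new vectors $\Pi$ contributes a line to $H^1(Y_E)$, and this line is rational. This defines $\omega_E$ up to sign. By an adapted cover we mean one with $\KK \subset \KK_0\cap\KK_E$.

\subsection{Base-change classes} \label{bc}
As in \cite{BSV}, a representation {\em comes from base change} if it has the form $\BC(\sigma)\otimes\xi$ with $\xi$ an id\`ele class character of $F$. These representations define $H^1_{\bc}(X(\KK))$. The characteristic function of a component $M$ is a combination of characters of the reduced norm, so this space splits along the components. This defines $H^1_{\bc}(M)$ and its Poincar\'e dual $H_2^{\bc}(M)$. It also shows that transfer preserves base-change classes.

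\begin{lem} \label{classify}
Every representation $\Pi'$ in $H^1_{\bc}(Y_E)$ has the form $\BC(g)\otimes\xi$, where $g$ is a newform of weight $2$, trivial character and level dividing $N^6$, and $\xi$ is unramified outside $N\infty$, trivial on $\A_\Q^\times$, and satisfies $\xi^2=1$.
\end{lem}

In particular the set of these representations is stable under Galois conjugation.

\begin{proof}
Write $\Pi'=\BC(\sigma)\otimes\xi$. Let $\omega$ be the central character of $\sigma$, and let $\xi_0$ be the restriction of $\xi$ to $\A_\Q^\times$. As $\Pi'$ has trivial central character, $\omega^3\xi_0^2=1$. Twist $\sigma$ by $\omega\xi_0$ and change $\xi$ to compensate. Then $\omega=\xi_0=1$, and so $\xi^2=1$. The real place shows that $\sigma$ has weight $2$.

Let $p\nmid N$. Using an unramified prime above $p$, we see that inertia acts in the parameter of $\sigma_p$ through a scalar quadratic character $\epsilon$, with no monodromy. Then $\xi$ agrees with $\epsilon$ on inertia at every prime above $p$. So $\xi_0=\epsilon^3$ on $\Z_p^\times$, and $\epsilon$ is trivial. Thus $\sigma$ and $\xi$ are unramified at $p$.

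For $p \mid N$, use again an unramified prime above $p$, namely $\q$ if $p=2$. There $\xi$ has conductor exponent at most $3$, so $\sigma_p$ has conductor exponent at most $\max(\ord_p N,6)$.
\end{proof}

\subsection{Paths in the tree} \label{trees}
Let $k$ be a $p$-adic field with residue field of odd order $q$. Take a tempered irreducible representation of $\PGL_2(k)$ with conductor exponent $a$. The translates of a new vector of norm one are vectors $u_y$ indexed by the oriented paths $y$ of length $a$ in the Bruhat--Tits tree. For $a=0$ these paths are vertices.

Call two distinct paths {\em siblings}, $y\sim y'$, if $a\geq1$ and they differ only in their last vertex, or if $a=0$ and they are at distance two. Each $y$ has $s$ siblings, and
\begin{equation} \label{sibling}
\sum_{y'\sim y}(u_y-u_{y'})=e\,u_y, \qquad
(s,e)=\begin{cases} (q(q+1),\,(q+1)^2-\lambda^2) & a=0,\\ (q,\,q+1) & a=1,\\ (q-1,\,q) & a\geq2.\end{cases}
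\end{equation}
Here $\lambda$ is the eigenvalue of the adjacency operator, and the first case follows by squaring that operator. For $a\geq1$, the sum of $u_y$ and its siblings has level $a-1$, so it vanishes. In all cases $1/3\leq e/s\leq3/2$.

Let $k'\subset M_2(k)$ be a quadratic \'etale algebra and $T=k'^\times/k^\times$. Let $U_m\subset T$ be the image of the units of the order of conductor exponent $m$. The vertices fixed by $\OO_{k'}^\times$ form the {\em core}, which is a line, a vertex or an edge. For $m\geq a+2$, call a path {\em outward of depth $m$} if it moves away from the core and ends at distance $m$ from it. The group $T$ is transitive on such paths, with stabilizer $U_m$. The group $U_{m-1}/U_m$ permutes simply transitively those whose last vertices have a given neighbor at distance $m-1$. These paths give the test vectors of Gross and Prasad; compare \cite{CST}.

\begin{lem} \label{local}
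Let $x$ be outward of depth $m$. Let $\chi$ be a unitary character of $T$ of conductor $m$, that is, trivial on $U_m$ but not on $U_{m-1}$. Then
$$\int_T\langle u_{tx},u_x\rangle\chi(t)\,dt=\vol(U_m)\,e/s.$$
\end{lem}

\begin{proof}
The group $\PGL_2(k)$ is transitive on triples of vertices with given mutual distances. Hence $\langle u_{tx},u_x\rangle$ depends only on the distance between the last vertices of $x$ and $tx$. This distance is constant on each nontrivial coset of $U_{m-1}$, so these cosets contribute zero. By the same transitivity and \eqref{sibling}, any two siblings have inner product $1-e/s$. So $U_{m-1}$ contributes $\vol(U_m)(1-(1-e/s))$.
\end{proof}

\section{Gross points modulo $\ell$} \label{sec:gross}

\subsection{Setup}
Regard $\varphi$ as a $B^\times$-invariant function on $\PP=\widehat{B}^\times/\widehat{\Q}^\times\widehat{R}^\times$. This is a restricted product of sets $\PP_p$. For odd $p$, the set $\PP_p$ consists of the paths of length $\ord_pN$, and $\PP_2$ has two elements.

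Let $\Sigma$ be the set of odd primes dividing $3\cdot59\cdot N$. Put $n_p=\ord_pN+2$ for $p\in\Sigma$, $p\neq3$, and let $n_3=n\geq\ord_3N+2$ vary. Choose $x\in\PP$ with $x_p$ outward of depth $n_p$ for $p\in\Sigma$, and with $x_p$ in the core for the other odd $p$. Only $x_3$ depends on $n$.

Let $G_n$ be the ring class group of $K$ of conductor $c=\prod_{p\in\Sigma}p^{n_p}$. For a character $\chi$ of $G_n$ put
$$\Theta_n=\sum_{\sigma\in G_n}\varphi(\sigma x)\,\sigma\in\Z[G_n],\qquad \theta(\chi)=\chi(\Theta_n).$$
For $p\in\Sigma$ let $z_p$ generate $U_{n_p-1}/U_{n_p}$, a subgroup of order $p$ of $G_n$. Call $\chi$ {\em primitive} if $\chi(z_p)\neq1$ for all $p\in\Sigma$. In that case $\chi\eta$ is also primitive.

\begin{prop} \label{nonvanishing}
There is a positive integer $A=N^{O(1)}$ with the following property. For each prime $\ell$ and each valuation $v$ of $\overline{\Q}$ with $v(\ell)=1$, there are an $n$ and a primitive character $\chi$ of $G_n$ such that
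$$v\big(\theta((\chi\eta^j)^{\pm1})\big)\leq v(A)\qquad(j=0,1,2).$$
\end{prop}

We need two lemmas. The first is the reason for the choice of $F$.

\begin{lem} \label{tower}
There is a finite abelian group $G^0$ of order $N^{O(1)}$ such that $G_n=G^0\times\Z/3^n$ for all large $n$. The element $z_3$ lies in the second factor, and $\eta$ is trivial on the first.
\end{lem}

\begin{proof}
The ring class group $G$ of conductor $3^\infty$ is an extension of the class group $\Z/3$ by $\Z_3^\times$. Here a unit $(t_1,t_2)$ of $\OO_K\otimes\Z_3$ maps to $t_1/t_2$. The element $\alpha=(21+\sqrt{-59})/2$ generates the cube of a nonprincipal prime of norm $5$. As $\sqrt{-59}\equiv\pm2 \pmod 9$, its image in $(\Z/9)^\times$ is $(23/19)^{\pm1}=5^{\pm1}$, which is a generator. So this prime generates $G$ topologically, and $G\simeq\Z/2\times\Z_3$.

The kernel of $\varprojlim G_n\to G$ is finite of order $N^{O(1)}$. So $\varprojlim G_n=G^0\times\Z_3$ with $|G^0|=N^{O(1)}$, and $\eta$ factors through $\Z_3$. The kernel of the map to $G_n$ is the image of $1+3^n\Z_3=(1+3\Z_3)^{3^{n-1}}$. For large $n$ this image is $3^n\Z_3$.
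\end{proof}

For $p\in\Sigma$ let $e_p$ be the constant in \eqref{sibling} for $\pi_p$. The product $e_\Sigma=\prod e_p$ is a positive integer of size $N^{O(1)}$.

\begin{lem} \label{content}
If an integer $m$ divides $\prod_{p\in\Sigma}(1-z_p)\,\Theta_n$ for all large $n$, then $m$ divides $e_\Sigma$.
\end{lem}

\begin{proof}
Let $y\in\PP$ agree with $x$ away from $3$. For each $p\in\Sigma$ choose a sibling $y'_p$ of $y_p$. For $I\subset\Sigma$, let $y^I$ be obtained from $y$ by replacing $y_p$ with $y_p'$ for $p\in I$. We claim that
\begin{equation} \label{cube}
\sum_{I\subset\Sigma}(-1)^{|I|}\varphi(y^I)\equiv0\pmod m.
\end{equation}

We may move the whole configuration by the group $B^1$ of elements of norm one. Let $p\in\Sigma$, $p \neq 3$. If $\ord_pN\geq2$, every sibling of $x_p$ has the form $z_p^ix_p$. If $\ord_pN\leq1$, the stabilizer of $x_p$ in $\SL_2(\Q_p)$ is transitive on its siblings. So by strong approximation we may assume that $y'_p=z_p^{i_p}x_p$ for all these $p$.

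The subgroup $\Lambda\subset B^1$ that fixes the configuration away from $3$ is a cocompact lattice in $\SL_2(\Q_3)$. The ends of the tree from which both $y_3$ and $y_3'$ point away form a nonempty open set $\Omega$. (For vertices, we mean the ends whose ray from the midpoint avoids both.) The pairs of fixed points of hyperbolic elements of $\Lambda$ are dense among pairs of ends. Choose $\gamma\in\Lambda$ whose repelling end is in $\Omega$ and whose attracting end is not an end of the core. Then $\gamma^{-r}(\text{core})$ tends to a point of $\Omega$ as $r\to\infty$. So for large $r$ we have $\gamma^ry_3=\sigma x_3$ and $\gamma^ry_3'=\sigma z_3^{i_3}x_3$, with $\sigma\in (K\otimes\Q_3)^\times$ and with depth $n$ as large as we wish. The left side of \eqref{cube} is now a coefficient of $\prod(1-z_p^{-i_p})\Theta_n$. This proves the claim.

Sum \eqref{cube} over all choices of siblings. By \eqref{sibling} we get $e_\Sigma\varphi(y)\equiv0\pmod m$. By strong approximation again, these points $y$ represent all of $X$, so the values $\varphi(y)$ have no common factor.
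\end{proof}

\subsection{Proof of Proposition \ref{nonvanishing}}
We first show that the six valuations are equal when $\chi$ is primitive and $n$ is large in terms of $\ell$ and $N$. The character $\chi$ is faithful on $\Z/3^n$. The field $\Q_\ell(\mu_{3|G^0|})$ contains only finitely many roots of unity. So, for large $n$, some automorphism of $\overline{\Q}_\ell$ over this field raises each $3^n$-th root of unity to the power $1+3^{n-1}$. It preserves $v$ and takes $\chi$ to $\chi\eta^{\pm1}$. Hence $v(\theta(\chi\eta^j))$ does not depend on $j$.

Next, take $\beta\in B^\times$ that induces complex conjugation on $K$. It preserves every core. So, away from $2$, we have $\beta x=\tau x$ for some $\tau\in\widehat{K}^\times$. Exchanging the two points of $\PP_2$ multiplies $\varphi$ by a sign. Therefore $\varphi(\sigma x)=\varphi(\beta\sigma x)=\pm\varphi(\sigma^{-1}\tau x)$, with a fixed sign. So $\theta(\chi^{-1})$ is $\theta(\chi)$ times a root of unity.

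It remains to find one good $\chi$ with $n$ large. Put $r=v(|G^0|e_\Sigma)+1$, and suppose that $v(\theta(\chi))\geq r$ for all primitive $\chi$ and all large $n$. Let $\Theta'=\prod_{p\neq3}(1-z_p)\Theta_n$. A character that is faithful on $\Z/3^n$ either kills $\Theta'$ or is primitive, so its value on $\Theta'$ has valuation at least $r$. By Fourier inversion on $G^0$, the image of $|G^0|\Theta'$ in $\Z[\mu_{3^n}][G^0]$ is divisible by $\ell^r$. That is,
$$|G^0|\,\Theta'\in\ell^r\Z[G_n]+(1+z_3+z_3^2)\Z[G_n].$$
Multiply by $1-z_3$ and apply Lemma \ref{content}. We find that $\ell^r$ divides $|G^0|e_\Sigma$, a contradiction.

So $v(\theta(\chi))<r$ for some primitive $\chi$ with $n$ arbitrarily large. This valuation is an integer unless $\ell$ divides $3|G^0|$. We may therefore take $A=3|G^0|^2e_\Sigma$. \qed

\section{Closed geodesics and the proof of \eqref{ing1}} \label{sec:geodesics}

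\subsection{Waldspurger's formula}
We use the formula of \cite[Proposition 7]{Waldspurger}, \cite[Theorem 1.4]{YZZ} twice: for $k=\Q$ with the data $(K,B,\pi)$, and for $k=F$ with $(L,D,\Pi)$. We state it with the notation $\pi$ in both cases.

Let $T$ be the torus attached to the quadratic extension, modulo the center, and let $\varepsilon$ be the quadratic character. At finite places give $U_0$ volume one. Let $\Sigma'$ be the set of places above $\Sigma$, $2$ and $\infty$. Let $\chi$ be a unitary character of $[T]=T(k)\backslash T(\A_k)$ that is unramified outside $\Sigma'$. Let $u=\otimes u_v$ be a vector in the transfer of $\pi$ to the quaternion algebra, and assume that outside $\Sigma'$ it is the spherical vector at a vertex of the core. Then
\begin{equation} \label{wald}
\Big|\int_{[T]}u\chi\Big|^2=C_k\,\|u\|^2\,
\frac{\zeta_k^{\Sigma'}(2)\,L^{\Sigma'}(\frac12,\pi,\chi)}{L^{\Sigma'}(1,\varepsilon)\,L^{\Sigma'}(1,\pi,\mathrm{Ad})}
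\prod_{v\in\Sigma'}\int_{T(k_v)}\frac{\langle tu_v,u_v\rangle}{\langle u_v,u_v\rangle}\chi(t)\,dt.
\end{equation}
Here $\|u\|$ is taken for the probability measure, and $C_k>0$ is a fixed constant. The adjoint $L$-value is $N^{O(1)}$, by convexity and \cite{Brumley}. So are $\zeta_k^{\Sigma'}(2)$ and $L^{\Sigma'}(1,\varepsilon)$.

\subsection{The formula over $\Q$}
Take $u(g)=\varphi(gx)$ and $\chi$ primitive. The period is a fixed constant times $\theta(\chi)\prod_{p\in\Sigma}\vol(U_{n_p})$. At $2$ and $\infty$ the torus is compact and the local integrand is $1$. At $p\in\Sigma$ we use Lemma \ref{local}. At $3$ we have $\vol(U_n)^{-1}=2\cdot3^{n-1}$. So
\begin{equation} \label{overQ}
|\theta(\chi)|^2=b_\Q\,3^n\,\langle\varphi,\varphi\rangle\,L^{\Sigma'}(\tfrac12,\pi,\chi),
\end{equation}
where $b_\Q=N^{O(1)}$ is positive and independent of $n$ and $\chi$.

\subsection{The formula over $F$}
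Put $\chi_L=\chi\circ\mathrm{N}_{L/K}$. This character is trivial on $\A_F^\times$ and at the places above $2$ and $\infty$. At a place $v$ above $p\in\Sigma$ its conductor is $\ord_v(c)$. Indeed, if $v$ is unramified over $p$, the norm maps $U_m$ onto $U_m$ for every $m\geq1$. If $v=\mathfrak{d}'$, then $T(F_v)\simeq K_{59}^\times$ and $\chi_L$ is $\chi^{\pm1}$ there. For $m\geq1$ the order of conductor $59^m$ in $K_{59}$ is $\Z_{59}+\mathfrak{d}'^{2m}=\Z_{59}+\mathfrak{d}'^{2m+1}$, so the conductor is $2n_{59}$. In all cases $\ord_v(c)\geq\ord_v(\mathfrak{n})+2$.

Choose $x'\in\widehat{D}^\times/\widehat{F}^\times\KK_E$ as follows. Above $\Sigma$ it is outward of depth $\ord_v(c)$. At $\q'$ it is an edge of the core, and at $\q$ it is arbitrary. Elsewhere it is a vertex of the core. Let $U$ be its stabilizer in $T(\A_{F,f})$, and let $\mathcal{L}\subset\mathbb{H}^3$ be the oriented axis of $T$.

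The quotient $T(F)\backslash(\mathcal{L}\times T(\A_{F,f})/U)$ is a finite union of circles, and $\chi_L$ is constant on each. The group $T(F)\cap U$ acts freely on $\mathcal{L}$, because it has no torsion: a root of unity congruent to $1$ modulo $9$ is trivial. The map $(z,t)\mapsto(z,tx')$ sends each circle $\gamma$ to a closed geodesic of $Y_E$. Since $\omega_E$ is integral,
$$P(\chi)=\sum_\gamma\chi_L(\gamma)\int_\gamma\omega_E$$
is an algebraic integer, and it depends Galois-equivariantly on $\chi$.

Let $\tau$ be a unit tangent vector to $\mathcal{L}$, and let $u(g)$ be the value of $\omega_E$ on $g(\tau,x')$. Then $\|u\|^2=\|\omega_E\|^2/(3\vol Y_E)$. The period of $u$ against $\chi_L$ is a fixed constant times $\vol(U)P(\chi)$.

The local integrals above $\Sigma$ are given by Lemma \ref{local}. The other four are fixed positive constants. At $\q$ and at the real place, the torus is compact and the integrand is $1$. At $\q'$ and at the complex place the torus is split, and the integral is a positive multiple of $|\int W(y)\,d^\times y|^2$, where $W$ is $u_v$ in the Kirillov model. Up to a scalar, $W(y)$ is $|y|\,1_{\OO_v}(y)$ at $\q'$ and $|y|^2K_0(4\pi|y|)$ at the complex place. Both functions are nonnegative.

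At the place $3$ we have $\vol(U_n)^{-1}=26\cdot27^{n-1}$. So
\begin{equation} \label{overF}
|P(\chi)|^2=b_F\,27^n\,\|\omega_E\|^2\,L^{\Sigma'}(\tfrac12,\Pi,\chi_L),
\end{equation}
where $b_F=N^{O(1)}$ is positive and independent of $n$ and $\chi$.

\subsection{Conclusion}
We have $L^{\Sigma'}(s,\Pi,\chi_L)=\prod_{j=0}^2L^{\Sigma'}(s,\pi,\chi\eta^j)$. The powers of $3$ in \eqref{overQ} and \eqref{overF} cancel, and for every $n$ and every primitive $\chi$ we obtain
\begin{equation} \label{key}
P(\chi)P(\chi^{-1})=\kappa\prod_{j=0}^2\theta(\chi\eta^j)\,\theta(\chi^{-1}\eta^{-j}),
\qquad \kappa=\frac{b_F}{b_\Q^3}\cdot\frac{\|\omega_E\|^2}{\langle\varphi,\varphi\rangle^3}.
\end{equation}
By Proposition \ref{nonvanishing} the product is nonzero for some $\chi$. The same $\kappa$ serves for all Galois conjugates of $\chi$, so $\kappa$ is a positive rational number. The left side of \eqref{key} is an algebraic integer. So Proposition \ref{nonvanishing} gives $v(\kappa)\geq-6v(A)$ at every prime. Thus $A^6\kappa$ is a positive integer and $\kappa\geq A^{-6}$. This is \eqref{ing1}. \qed

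\section{Congruences between base-change classes} \label{sec:congruences}

Here we construct the operator of \S \ref{ing2}, first over $\Q$ and then over $F$. For squarefree level, the congruence number of $f$ equals $m_E$ \cite{ARS}. We need arbitrary level, but can afford to lose a power of it. Sharper forms of the next lemma, for newforms, are in \cite{CNS}.

\begin{lem} \label{neron}
Let $b$ be a cusp form of weight $2$ on $\Gamma_0(r)$ with integer Fourier coefficients. Then $r^6\,b\,dq/q$ extends to a differential on the N\'eron model of $J_0(r)$.
\end{lem}

\begin{proof}
Fix a prime $\ell$ and a regular proper model $\mathcal{X}$ of $X_0(r)$ over $\Z_\ell$. As $\mathcal{X}$ has a section, the N\'eron differentials are the global sections of its dualizing sheaf, by \cite[8.4/1, 9.5/4]{BLR} and duality. If $\ell\nmid r$, take the smooth model and apply the $q$-expansion principle. So let $k=\ord_\ell r\geq1$.

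We work on the Berkovich curve over $\C_\ell$. By Tate's uniformization, the locus $|j|>1$ is a disjoint union of open discs, one around each cusp. We first show that everywhere
\begin{equation} \label{bound}
|b^6/\Delta|\leq|\ell|^{-24k}\max(1,|j|).
\end{equation}

The form $H(z)=\Delta(\ell^kz)^\ell/\Delta(\ell^{k-1}z)$ is holomorphic of weight $12(\ell-1)$, and on $X_0(\ell^k)$ it vanishes only at $\infty$. So the function $G=b^{6(\ell-1)}/H$ on $X_0(r)$ has poles only at the cusps $\gamma\infty$ with $\gamma\in\Gamma_0(\ell^k)$. Such $\gamma$ preserve the $\ell$-integrality of $q$-expansions \cite[VII.3.12]{DR}. Hence $|G|\leq1$ at the boundary points of the discs around these cusps. By the maximum principle, $|G|\leq1$ outside these discs.

The functions $\ell^{12k}\Delta(\ell^kz)/\Delta(z)$ and $\Delta(z)/\Delta(\ell^{k-1}z)$ are integral over $\Z[j]$, since their expansions at all cusps are integral. So where $|j|\leq1$,
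$$|b^6/\Delta|^{\ell-1}\leq|H/\Delta^{\ell-1}|\leq|\ell|^{-12k\ell}.$$
This gives \eqref{bound} there. On each disc $|j|>1$, apply the maximum principle to the holomorphic function $b^6/(\Delta j)$.

Now consider the valuation attached to a component of the special fiber of $\mathcal{X}$. Let $u$ be whichever of $j$ and $j-1728$ has the smaller absolute value, and let $\mu$ be the larger absolute value. Then $\mu\geq|1728|\max(1,|j|)$. Write $b\,dq/q=w\,du/u$. The classical identity
$$\Big(b\,\frac{dq}{q}\Big)^6=\frac{b^6}{\Delta}\cdot\frac{(dj)^6}{j^4(j-1728)^3}$$
gives $|w|^6\leq|b^6/\Delta|/\mu$. By \eqref{bound}, $|w|\leq|\ell|^{-4k-1}$. The form $du/u$ has at most a simple pole along the component, so $\ell\,du/u$ is regular there. Therefore $\ell^{4k+2}b\,dq/q$ is regular on $\mathcal{X}$, and $4k+2\leq6k$.
\end{proof}

Let $\mathcal{N}$ be the set of newforms of weight $2$, trivial character and level dividing $N^6$. Fix a prime $\ell$ and an embedding $\overline{\Q}\subset\overline{\Q}_\ell$. Let $\rho_g$ be the $\ell$-adic representation of $G_\Q$ attached to $g\in\mathcal{N}$.

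\begin{lem} \label{overQcong}
There is a positive integer $d\leq N^Cm_E$, independent of $\ell$, such that the function $d\cdot1_{g=f}$ on $\mathcal{N}$ is a $\Z_\ell$-linear combination of $1$ and the functions $g\mapsto\tr\rho_g(\sigma)$, $\sigma\in G_\Q$.
\end{lem}

\begin{proof}
The forms $g^\flat=\sum_{(m,N)=1}a_m(g)q^m$ are linearly independent and have level $N^8$. Their span is defined over $\Q$. Suppose that $b=\sum_g\beta_gg^\flat$ has integer Fourier coefficients. The Rankin--Selberg formula gives $\langle f^\flat,f\rangle=\langle f,f\rangle\prod_{p\mid N}(1-a_p^2p^{-2})$, so
$$\beta_f=\frac{\langle b,f\rangle}{\langle f,f\rangle}\prod_{p\mid N}(1-a_p^2p^{-2})^{-1}.$$
The map $X_0(N^8)\to E$ has degree $N^7m_E$. The trace of $b\,dq/q$ along it is $\lambda$ times the N\'eron differential, and $N^{48}\lambda\in\Z$ by Lemma \ref{neron}. Pulling back gives $\langle b,f\rangle/\langle f,f\rangle=\lambda c_E/(N^7m_E)$. So $d\beta_f\in\Z$ for $d=N^{55}m_E\prod_{p\mid N}(p^2-1)$.

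If $\ell\nmid N$, then $\ell$ is odd, and the Hecke algebra of level $N^8$ is generated by the $T_m$ with $\ell\nmid m$ \cite[Lemma 4.1]{DDT}. So for every $\ell$, a rational form $b$ in our span is $\ell$-integral as soon as its coefficients of index prime to $N\ell$ are. By duality, the linear form $d\beta_f$ is a $\Z_\ell$-combination of these coefficients. Evaluating on $g^\flat$ expresses $d\cdot1_{g=f}$ as a $\Z_\ell$-combination of the $a_m(g)$ with $(m,N\ell)=1$.

These are polynomials in traces of Frobenius elements. Finally, the $\Z_\ell$-span of $1$ and the traces is a ring, because $\tr X\tr Y=\tr XY+\det Y\,\tr XY^{-1}$ and $\det\rho_g$ is the cyclotomic character.
\end{proof}

\subsection{From $\Q$ to $F$}
The Hecke operators over $F$ see only traces on $G_F$. We recover the other traces with a Gram determinant, as in Carayol \cite{Carayol}, and we remove the twists of Lemma \ref{classify} in the same way.

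Let $\Xi$ be the group of characters $\xi$ allowed by that lemma; its order is $N^{O(1)}$. Let $H$ be the intersection of $G_L$ with the conjugates of their kernels. It is a normal subgroup of $G_\Q$ of index $N^{O(1)}$.

The curve $E$ has no complex multiplication. By \cite[Theorem 1.1]{Lombardo}, the index of its Galois image in $\GL_2(\widehat{\Z})$ is $\ll\max(1,h(E))^C$. By \eqref{crude}, the image of $H$ therefore has index $N^{O(1)}$. So we can choose $\tau_1=1$, $\tau_2$, $\tau_3$ and $\tau_4=\tau_2\tau_3$ in $H$, where $\tau_2$ and $\tau_3$ act on the Tate module by
$$\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\r'&1\end{pmatrix}$$
for integers $1\leq r,r'\leq N^C$.

For $g\in\mathcal{N}$ let $\delta(g)$ be the determinant, and $(\delta_{ij}(g))$ the adjugate, of the matrix $(\tr\rho_g(\tau_i\tau_j))$. Then $\delta(f)=\pm(rr')^4$. For all $2\times2$ matrices $X$ and $Y$,
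\begin{equation} \label{gram}
\delta\,\tr(XY)=\sum_{i,j}\delta_{ij}\,\tr(X\rho_g(\tau_i))\,\tr(Y\rho_g(\tau_j)).
\end{equation}
This is linear algebra when the $\rho_g(\tau_i)$ form a basis. It is a polynomial identity, so it holds in general.

Let $\mathcal{S}$ be the set of representations in $H^1_{\bc}(Y_E)$. For each of them fix a pair $(g,\xi)$ as in Lemma \ref{classify}, and take $(f,1)$ for $\Pi$. Let $\mathcal{A}$ be the image of $\TT\otimes\Z_\ell$ in the ring of $\overline{\Q}_\ell$-valued functions on $\mathcal{S}$. It is closed, so by Chebotarev's theorem it contains $\xi(\sigma)\tr\rho_g(\sigma)$ for every $\sigma\in G_F$. In particular it contains $\delta$ and the $\delta_{ij}$.

{\em Removing the twists.} Let $\gamma\in G_\Q$ have order $3$ modulo $G_L$. For $\sigma\in G_L$ put $\psi_\xi(\sigma)=\xi(\sigma)\xi(\gamma\sigma\gamma^{-1})$. Multiply the functions attached to $\sigma\tau_i$ and to $\gamma\sigma^{-1}\tau_j\gamma^{-1}$. This shows that
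$$\psi_\xi(\sigma)\,\tr\rho_g(\sigma\tau_i)\,\tr\rho_g(\sigma^{-1}\tau_j)\in\mathcal{A}.$$
By \eqref{gram} it follows that $2\delta\,\psi_\xi(\sigma)\in\mathcal{A}$.

Since $\xi$ is trivial on $\A_\Q^\times$, it vanishes on the image of the transfer. This says that $\psi_\xi(\sigma)=\xi(\gamma^2\sigma\gamma^{-2})$. So $\psi_\xi=1$ only if $\xi$ is trivial on $G_L$. The quadratic character of $L/F$ is nontrivial on $\A_\Q^\times$, so this forces $\xi=1$. Summing over $\sigma\in G_L/H$, we find
\begin{equation} \label{notwist}
2[G_L:H]\,\delta\cdot1_{\xi=1}\in\mathcal{A}.
\end{equation}

{\em Recovering all traces.} Every element of $S_3$ is a product of two elements that each have a fixed point. So every $\sigma\in G_\Q$ is a product $\sigma_1\sigma_2$ in which each factor lies in a conjugate of $G_F$. The elements $\sigma_1\tau_i$ and $\sigma_2\tau_j$ also lie in conjugates of $G_F$, and $\tr\rho_g$ is invariant under conjugation. By \eqref{gram}, some element of $\mathcal{A}$ agrees with $\delta\,\tr\rho_g(\sigma)$ wherever $\xi=1$. By Lemma \ref{overQcong}, some element of $\mathcal{A}$ agrees with $\delta d\cdot1_{g=f}$ wherever $\xi=1$. Multiply it by \eqref{notwist}. The product vanishes on $\mathcal{S}\setminus\{\Pi\}$, and its value at $\Pi$ is the integer
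$$a=2[G_L:H]\,(rr')^8\,d\leq N^Cm_E,$$
which does not depend on $\ell$.

Let $J\subset\TT$ be the ideal of operators that kill $\mathcal{S}\setminus\{\Pi\}$. This set is Galois stable, so $J\otimes\Z_\ell$ is the corresponding ideal of $\TT\otimes\Z_\ell$. The eigenvalues of $J$ on $\omega_E$ form an ideal of $\Z$, and we have shown that it contains $a$ locally at every $\ell$. So some $t\in J$ acts on $\omega_E$ by $a$. This is the operator of \S \ref{ing2}, and the proofs of Theorems \ref{Tabc} and \ref{Tmain} are complete. \qed

\begin{thebibliography}{99}

\bibitem{ARS} A.~Agashe, K.~Ribet and W.~Stein, \emph{The modular degree, congruence primes, and multiplicity one}, Number theory, analysis and geometry, Springer, 2012, 19--49.

\bibitem{BSV} N.~Bergeron, M.~H. \c{S}eng\"un and A.~Venkatesh, \emph{Torsion homology growth and cycle complexity of arithmetic manifolds}, Duke Math. J. \textbf{165} (2016), 1629--1693. Numbering follows the January 2014 version, arXiv:1401.6989.

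\bibitem{BV} N.~Bergeron and A.~Venkatesh, \emph{The asymptotic growth of torsion homology for arithmetic groups}, J. Inst. Math. Jussieu \textbf{12} (2013), 391--447.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BD} J.~Brock and N.~Dunfield, \emph{Norms on the cohomology of hyperbolic $3$-manifolds}, Invent. Math. \textbf{210} (2017), 531--558.

\bibitem{Brumley} F.~Brumley, \emph{Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. \textbf{128} (2006), 1455--1474.

\bibitem{CST} L.~Cai, J.~Shu and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem{Carayol} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

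\bibitem{CNS} K.~\v{C}esnavi\v{c}ius, M.~Neururer and A.~Saha, \emph{The Manin constant and the modular degree}, J. Eur. Math. Soc. \textbf{26} (2024), 573--637.

\bibitem{CS} B.~Conrad and W.~Stein, \emph{Component groups of purely toric quotients}, Math. Res. Lett. \textbf{8} (2001), 745--766.

\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last theorem}, Current developments in mathematics 1995, Int. Press, 1--154.

\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{Edixhoven} B.~Edixhoven, \emph{On the Manin constants of modular elliptic curves}, Progr. Math. \textbf{89}, Birkh\"auser, 1991, 25--39.

\bibitem{Goldfeld} D.~Goldfeld, \emph{Modular forms, elliptic curves and the $ABC$-conjecture}, A panorama of number theory, Cambridge Univ. Press, 2002, 128--147.

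\bibitem{JPSS} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, \emph{Rel\`evement cubique non normal}, C. R. Acad. Sci. Paris S\'er. I \textbf{292} (1981), 567--571.

\bibitem{Lombardo} D.~Lombardo, \emph{Bounds for Serre's open image theorem for elliptic curves over number fields}, Algebra Number Theory \textbf{9} (2015), 2347--2395.

\bibitem{MP} M.~R. Murty and H.~Pasten, \emph{Modular forms and effective Diophantine approximation}, J. Number Theory \textbf{133} (2013), 3739--3754.

\bibitem{Pasten} H.~Pasten, \emph{Improved bounds for Szpiro's conjecture}, arXiv:2609.17390.

\bibitem{Ribet} K.~Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem{Silverman} J.~Silverman, \emph{Heights and elliptic curves}, Arithmetic geometry, Springer, 1986, 253--265.

\bibitem{Takahashi} S.~Takahashi, \emph{Degrees of parametrizations of elliptic curves by Shimura curves}, J. Number Theory \textbf{90} (2001), 74--88.

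\bibitem{TU} J.~Tilouine and E.~Urban, \emph{Integral period relations and congruences}, Algebra Number Theory \textbf{16} (2022); arXiv:1811.11166.

\bibitem{Vatsal} V.~Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. \textbf{116} (2003), 219--261.

\bibitem{Waldspurger} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

\bibitem{YZZ} X.~Yuan, S.-W. Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. \textbf{184}, Princeton Univ. Press, 2013.

\end{thebibliography}

\end{document}
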